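\documentclass{amsart}
\usepackage{amssymb,url}

\newcommand\F{\mathbb{F}}
\newcommand\sL{\mathcal{L}}
\newcommand\sT{\mathcal{T}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Permutation codes of distance $n-1$]{A nearly quadratic lower bound on\\ permutation codes of distance $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show how to delete $h$ symbols from a large set of twisted affine permutations of a prime field so that any two words still agree at most once. The resulting codes have length $n$, distance $n-1$ and size of order $n^2/(h\log 2h)$. It follows that $M(n,n-1)\ge n^{1.95-\epsilon}$ for almost all $n$, compared with the upper bound $n(n-1)$. The order $n^2$ is attained for infinitely many $n$ which are not orders of projective planes. For all large $n$, the same construction gives $M(n,n-1)\ge n^{1.475-\epsilon}$.
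\end{abstract}

\maketitle

%---------------------------------------------------
\section{Introduction}

Two permutations of an $n$-element set \emph{agree} at a position if they take the same value there. Their \emph{Hamming distance} is the number of positions at which they do not agree. For instance, $12345$ and $21354$ agree only in the third position, so their distance is four.

A set of such permutations with all pairwise distances at least $d$ is a \emph{permutation code} PC$(n,d)$, and its members are called \emph{words}. The largest number of words in a PC$(n,d)$ is written $M(n,d)$. The study of this function goes back to \cite{DV,FD}; see \cite{CCD} for constructions and an application to powerline communication.

We are concerned with $d=n-1$, where two words may agree at most once. A word is then determined by its first two entries, so $M(n,n-1)\le n(n-1)$. The affine group AGL$(1,q)$ attains this bound when $n=q$ is a prime power. In general, equality requires a projective plane of order $n$; see \cite{BM,CKL}.

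For other lengths, the standard source of codes is a set of mutually orthogonal latin squares (MOLS). Colbourn, Kl\o ve and Ling \cite{CKL} turned $r$ MOLS of order $n$ into a PC$(n,n-1)$ with $rn$ words. Beth's refinement \cite{Beth} of Wilson's bound on MOLS \cite{Wilson} then gives $M(n,n-1)\ge n^{1+1/14.8}$ for large $n$. Bereg and Dukes \cite{BD} joined smaller codes along a pairwise balanced design and improved this to $M(n,n-1)\ge n^{1.0797}$.

More is known next to a prime power. Bereg, Morales and Sudborough \cite{BMS} added one symbol to affine permutations and proved $M(p+1,p)\ge \frac12p^{3/2}-O(p)$ for primes $p$. A recent table of bounds, many obtained by their method, appears in \cite{BMI}. In the other direction, a symbol can be deleted by \emph{contraction}, which replaces $u\mapsto c\mapsto v$ with $u\mapsto v$; see \cite{ABL,BLS,BMMMS}. One contraction of AGL$(1,q)$ yields codes of quadratic size, but of distance $n-2$ rather than $n-1$.

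Our main result brings the exponent close to $2$ for almost all $n$, that is, for all $n$ outside a set of density zero. It also improves the exponent of \cite{BD} at every large length. As usual, $f\gg g$ and $g\ll f$ both mean $g=O(f)$.

\begin{thm}
\label{main}
Let $\epsilon>0$. Then
\begin{enumerate}
\item[(a)] $M(n,n-1)\ge n^{1.95-\epsilon}$ for almost all $n$;
\item[(b)] $M(n,n-1)\ge n^{1.475-\epsilon}$ for all sufficiently large $n$;
\item[(c)] $M(n,n-1)\gg n^2/(\log n\log\log n)$ for all $n$ in a set of positive lower density.
\end{enumerate}
\end{thm}

The losses $0.05$ and $0.525$ in the exponents come entirely from theorems on primes in short intervals. The combinatorial statement behind all three parts is as follows.

\begin{thm}
\label{near-prime}
For each integer $k\ge4$ there is a constant $c_k>0$ with the following property. If $n\ge2$, $h\ge1$, and $q=n+h$ is a prime with $q\equiv1\pmod{2k}$, then
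$$M(n,n-1)\ge c_k\,\frac{n^2}{h\log 2h}.$$
\end{thm}

For fixed $h$, this determines the order of magnitude of $M(n,n-1)$. Take, for example, $k=4$ and $h=3$. Then $n\equiv6\pmod 8$, so the Bruck--Ryser theorem \cite{BR} excludes a projective plane of order $n$, and yet $M(n,n-1)\gg n^2$. One would like to have $M(n,n-1)=n^{2-o(1)}$ for every $n$. We obtain this only under a standard conjecture on primes.

The proof starts from the lines of the affine plane over $\F_q$. In Section~\ref{twist} we read these lines as permutations, using coordinates which depend on a cyclotomic class. In Section~\ref{shorten} we show that these coordinates allow a substitute for contraction in which each new agreement replaces an old one. Character sums and a random choice are used in Section~\ref{exponent} to apply this operation $h$ times to many words, and both theorems are proved there. We finish by discussing conditional results and the limits of the method.

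%---------------------------------------------------
\section{Twisted lines and permutation codes}
\label{twist}

Fix an integer $k\ge4$, a prime $q\equiv1\pmod{2k}$, and a primitive element of $\F_q$. The \emph{class} of a nonzero $t\in\F_q$ is its discrete logarithm modulo $k$; zero has no class. Since $k$ divides $(q-1)/2$, the elements $t$ and $-t$ have the same class.

We use two copies of $\F_q^2$. Elements $(y,t)$ of the first are \emph{points}. The \emph{height} of such a point is $y$, and its \emph{class} is the class of $t$. Elements $(u,v)$ of the second are \emph{cells}, with \emph{row} $u$ and \emph{column} $v$. A permutation $\pi$ is identified with its set of cells $(u,\pi(u))$, so that agreements are common cells. Points are sent to cells by the map
\begin{equation}
\label{Lambda}
\Lambda(y,t)=
\begin{cases}
(y+it,\ y+(i-1)t) & \text{if $t$ has class $i\in\{1,2,3\}$},\\
(y,\ y+t) & \text{otherwise}.
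\end{cases}
\end{equation}
This is a bijection. Indeed, if $\Lambda(y,t)=(u,v)$, then $t=\pm(u-v)$. So $u-v$ determines which formula applies, and hence determines $t$, after which $u$ determines $y$.

\begin{ex}
Let $q=17$ and $k=4$, with primitive element $3$. The classes $0,1,2,3$ are $\{\pm1,\pm4\}$, $\{\pm3,\pm5\}$, $\{\pm2,\pm8\}$, $\{\pm6,\pm7\}$. The points $(1,4)$, $(1,3)$, $(1,2)$, $(1,6)$ are sent to the cells $(1,5)$, $(4,1)$, $(5,3)$, $(2,13)$.
\end{ex}

Call $m\in\F_q$ \emph{admissible} if $m\notin\{0,-2/3,-3/4\}$ and each of $1+m$, $1+2m$, $1+3m$ has class $0$. An \emph{admissible line} is a set of points
$$L(m,b)=\{(y,\,m(y-b)):y\in\F_q\},$$
where $m$ is admissible and $b\in\F_q$.

\begin{lemma}
\label{perm}
If $L=L(m,b)$ is admissible, then $\pi_L:=\Lambda(L)$ is a permutation of $\F_q$. Moreover, there is a set $R_m\subseteq\F_q\setminus\{0,1\}$, of size at most four and depending only on $m$, such that each cell $(u,v)$ of $\pi_L$ satisfies $v-b=\sigma(u-b)$ for some $\sigma\in R_m$.
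\end{lemma}

\begin{proof}
The points of $L$ are parametrized by $t\in\F_q$, with $y=b+t/m$. The corresponding cell $(u,v)$ satisfies
$$m(u-b)=(1+\alpha m)t,\qquad m(v-b)=(1+\beta m)t,$$
where $(\alpha,\beta)$ is one of $(0,1)$, $(1,0)$, $(2,1)$, $(3,2)$ and is constant on each class. The factors $1+\alpha m$ and $1+\beta m$ have class $0$. So both right sides, as functions of $t$, fix zero and permute each class. Every row and every column is therefore used exactly once. For $R_m$, take the four ratios $(1+\beta m)/(1+\alpha m)$.
\end{proof}

Distinct lines have at most one common point, so the permutations $\pi_L$ form a PC$(q,q-1)$. Up to translation, each of them multiplies every class by a constant. Maps of this kind are known as cyclotomic maps, and are a familiar tool for constructing orthogonal latin squares; see \cite{Evans,FW}.

%---------------------------------------------------
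\section{A shortening construction using exchanges}
\label{shorten}

In this section we delete symbols from the permutations $\pi_L$. To delete one symbol, we remove five cells and insert four. Each inserted cell will determine one of the removed cells, by a rule which is the same for all words.

Let $L=L(m,b)$ be admissible, let $c\in\F_q$ be the symbol to be deleted, and put $u=\pi_L^{-1}(c)$ and $v=\pi_L(c)$. Consider an auxiliary pair $(x,z)\in\F_q^2$. Let $B$ be the point of $L$ with $y=z$, let $C$ be the point of $L$ with $y+t=x$, and put $P=(3B-C)/2$. Then $P$ also lies on $L$. The second coordinates of these points are
\begin{equation}
\label{tcoords}
t_B=m(z-b),\qquad t_C=\frac{m(x-b)}{1+m},\qquad t_P=\frac{3t_B-t_C}{2}.
\end{equation}
Define four \emph{new points} by
\begin{equation}
\label{newpoints}
\begin{aligned}
N_0&=(z,\ v-z), & N_2&=\left(3z-2x,\ \tfrac12(3x-3z+t_C)\right),\\
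N_1&=(x,\ u-x),\qquad & N_3&=\left(x,\ \tfrac12(z-x+t_B)\right).
\end{aligned}
\end{equation}
We say that $(x,z)$ is \emph{suitable} for $(L,c)$ if $B,P,C$ have classes $0,1,2$, respectively, and $N_i$ has class $i$ for $i=0,1,2,3$.

Suppose this is the case, and put
$$u'=x+t_C,\quad v'=z+t_B,\quad u''=\tfrac12(3z+3t_B-x),\quad v''=\tfrac12(3z-x+t_C).$$
Substitution in (\ref{Lambda}) gives
$$\Lambda(B)=(z,v'),\qquad \Lambda(C)=(u',x),\qquad \Lambda(P)=(u'',v''),$$
$$\Lambda(N_0)=(z,v),\quad \Lambda(N_1)=(u,x),\quad \Lambda(N_2)=(u',v''),\quad \Lambda(N_3)=(u'',v').$$
The \emph{exchange} on $\pi_L$ given by the triple $(c,x,z)$ is the following operation.
\begin{equation}
\label{exchange}
\begin{array}{l|ccccc}
\text{remove} & (c,v) & (u,c) & (u',x) & (z,v') & (u'',v'')\\
\hline
\text{insert} & (z,v) & (u,x) & (u',v'') & (u'',v') &
\end{array}
\end{equation}
The two lines of this table list the same rows and the same columns, except that row $c$ and column $c$ are dropped from the second.

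Call a set of triples $(c,x,z)$ \emph{separated} if each of the three functions $x$, $z$ and $3z-2x$ is injective on it.

\begin{thm}
\label{construction}
Let $H\subset\F_q$ have size $h\ge1$, let $\sL$ be a nonempty set of admissible lines, and let $\sT$ be a separated set of triples. Suppose that for each $L\in\sL$ and each $c\in H$ we have chosen a triple $(c,x,z)\in\sT$ with $(x,z)$ suitable for $(L,c)$. Suppose also that, for each $L\in\sL$,
\begin{enumerate}
\item[(i)] the $5h$ cells removed by its $h$ exchanges are distinct, and
\item[(ii)] none of the new points of these exchanges lies on a line of $\sL$.
\end{enumerate}
Then there exists a PC$(q-h,q-h-1)$ with $|\sL|$ words.
\end{thm}

\begin{proof}
Apply all $h$ exchanges to $\pi_L$, and call the result $\pi_L^*$. By (i), the removed cells occupy $5h$ distinct rows and $5h$ distinct columns. The inserted cells fill each of these exactly once, apart from the rows and columns in $H$. So $\pi_L^*$ is a permutation of $\F_q\setminus H$.

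We define a map $\omega$ on the set of cells which occur in at least one $\pi_L^*$. If such a cell is the image of a point on some line of $\sL$, let $\omega$ fix it. By (ii), the other cells are precisely the inserted ones. Let $(r,s)$ be an inserted cell. The point $\Lambda^{-1}(r,s)$ has some class $i\in\{0,1,2,3\}$, and it plays the role of $N_i$ in every exchange which inserts $(r,s)$. By (\ref{newpoints}), its height is $z$, $x$, $3z-2x$ or $x$, respectively. Since $\sT$ is separated, the cell therefore determines the triple $(c,x,z)$. Put
$$\omega(r,s)=(c,s),\quad (r,c),\quad (r,x),\quad (z,s)\qquad\text{for } i=0,1,2,3,\text{ respectively}.$$

In every chosen exchange, $\omega$ sends each inserted cell to the cell above it in (\ref{exchange}). It also fixes each retained cell. Hence, by (i), $\omega$ maps $\pi_L^*$ injectively into $\pi_L$, for every $L\in\sL$. If $\pi_L^*$ and $\pi_{L'}^*$ have two common cells, then so do $\pi_L$ and $\pi_{L'}$, and it follows that $L=L'$. Since $q-h\ge4h\ge2$, this also shows that the $|\sL|$ words are distinct.
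\end{proof}

%---------------------------------------------------
\section{A nearly quadratic bound}
\label{exponent}

We now look for a large set of lines satisfying the hypotheses of Theorem~\ref{construction}. Implied constants may depend on $k$. For an integer $U\le q$, we regard $[U]=\{1,\dots,U\}$ as a subset of $\F_q$.

Our first tool is the usual consequence of Weil's bound for character sums, obtained by expanding the indicator function of each class in characters. See \cite[Theorem 5.41]{LN} for complete sums and \cite[Theorem 2]{MS} for sums over an interval.

\begin{lemma}[Weil]
\label{weil}
Let $a_1,\dots,a_r\in\F_q$ be distinct, where $r\le14$, and let $e_1,\dots,e_r$ be classes. The number of $w\in\F_q$ such that $w-a_j$ has class $e_j$ for all $j$ is $q/k^r+O(\sqrt q)$. The number of such $w$ in $[U]$ is $U/k^r+O(\sqrt q\log q)$.
\end{lemma}

We need a version in two variables which also applies to very short intervals.

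\begin{lemma}
\label{box}
Let $g_1,\dots,g_7\in\F_q[x,z]$ be distinct polynomials of degree one, let $e_1,\dots,e_7$ be classes, and let $2\le U\le q$. For $b\in\F_q$, let $Z(b)$ count the pairs $(x,z)\in[U]^2$ such that $b-g_j(x,z)$ has class $e_j$ for all $j$. Then $Z(b)\ge U^2/(2k^7)$ for all but $O(qU^{-1}\log U)$ values of $b$.
\end{lemma}

\begin{proof}
A nonzero polynomial of degree at most one has at most $U$ zeros in $[U]^2$. So the seven values $g_j(x,z)$ are distinct for all but $O(U)$ pairs. Likewise, the fourteen values $g_j(x,z)$, $g_j(x',z')$ are distinct for all but $O(U^3)$ quadruples in $[U]^4$. For uniformly random $b$, Lemma~\ref{weil} now gives
$$\mathbb{E}Z=k^{-7}U^2(1+O(\eta)),\qquad \mathbb{E}Z^2=k^{-14}U^4(1+O(\eta)),$$
where $\eta=U^{-1}+q^{-1/2}$. By Chebyshev's inequality, there are $O(q/U+\sqrt q)$ exceptional values of $b$. This suffices if $U\le\sqrt q$. For any constant $K$, it also suffices if $\sqrt q<U\le K\sqrt q\log q$, since then $\sqrt q\le 2KqU^{-1}\log U$.

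Suppose then that $U>K\sqrt q\log q$. For $i\ne j$, the polynomials $b-g_i$ and $b-g_j$ are proportional for at most one $b$. Exclude these at most $21$ values of $b$, and say that $r$ of the seven polynomials involve $x$. The other $7-r$ have distinct roots in $z$, so their conditions hold for $U/k^{7-r}+O(\sqrt q\log q)$ values of $z\in[U]$. For all but $O(1)$ values of $z$, the $r$ polynomials involving $x$ have distinct roots in $x$, and their conditions hold for $U/k^r+O(\sqrt q\log q)$ values of $x\in[U]$. Hence $Z(b)=U^2/k^7+O(U\sqrt q\log q)$. This is at least $U^2/(2k^7)$ when $K$ is large enough in terms of $k$.
\end{proof}

\begin{lemma}
\label{suitable}
Let $m$ be admissible, $c\in\F_q$ and $2\le U\le q$. For all but $O(qU^{-1}\log U)$ values of $b$, at least $U^2/(2k^7)$ pairs in $[U]^2$ are suitable for $(L(m,b),c)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{perm}, we have $v=b+\sigma(c-b)$ and $u=b+\rho(c-b)$ for some $\sigma,\rho^{-1}\in R_m$. There are at most $16$ possibilities for $(\sigma,\rho)$; fix one of them. By (\ref{tcoords}) and (\ref{newpoints}), the second coordinate of each of the seven relevant points then has the form $\lambda(b-g(x,z))$. Here $\lambda\ne0$ is independent of $b,x,z$, and $g$ is as follows:
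$$B:\ z,\qquad N_0:\ \frac{z-\sigma c}{1-\sigma},\qquad C:\ x,\qquad N_1:\ \frac{x-\rho c}{1-\rho},$$
$$P:\ \frac{3(1+m)z-x}{2+3m},\qquad N_2:\ \frac{(3+4m)x-3(1+m)z}{m},\qquad N_3:\ \frac{(1+m)z-x}{m}.$$
The first four polynomials each involve one variable, and they are distinct because $\sigma,\rho\ne0$. The last three involve both variables. In them, the ratio of the coefficient of $z$ to that of $x$ is $-(1+m)$ times $3$, $3/(3+4m)$ and $1$, respectively. These ratios are distinct because $m\ne0$ and $1+2m\ne0$. So Lemma~\ref{box} applies. We take the union of the exceptional sets over all possibilities for $(\sigma,\rho)$.
\end{proof}

We can now prove the bound for lengths just below a prime. The remaining issue is condition (ii) of Theorem~\ref{construction}. To meet it, we keep only lines which stay close to one another at small heights, so that most points of small height lie on none of them.

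\begin{proof}[Proof of Theorem~\ref{near-prime}]
Put
$$\delta=\frac1{8k^7},\qquad \gamma=\delta^3,\qquad D=\left\lceil\frac{\log 2h}{\delta}\right\rceil,\qquad U=AhD,$$
where $A\ge18/\delta$ is an integer which is sufficiently large in terms of $k$. Note that $U\ll h\log 2h$. If $U>\gamma q/3$, then $n^2/(h\log 2h)\ll n$, and the rows of a latin square of order $n$ give the result. So assume $U\le\gamma q/3$. In particular, $q\ge3A/\gamma$ is large, and by Lemma~\ref{weil} there are at least $q/(2k^3)$ admissible values of $m$. For $w\in\F_q$, let $\|w\|$ be the distance from $w/q$ to the nearest integer.

\smallskip
\emph{Step 1: the slopes.}
Call $\theta\in\F_q^*$ \emph{spread} if, for every $w\in\F_q$, at most $\delta U/2$ elements $x\in[U]$ satisfy $\|\theta x-w\|\le2\gamma$. Consider the ordered pairs of distinct $x,x'\in[U]$ with $\|\theta(x-x')\|\le4\gamma$. Their average number, over all $\theta$, is at most $9\gamma U^2$. If $\theta$ is not spread, their number is at least $\delta^2U^2/8$, since $\delta U\ge4$. So the proportion of $\theta$ which are not spread is at most $72\delta\le1/(4k^3)$.

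Let $T=\lfloor\gamma q/(3U)\rfloor$, so that $T\ge\gamma q/(6U)$. Let $S_\theta$ be the set of admissible $m$ with $\theta m\in[T]$. We always have $|S_\theta|\le T$, and the average of $|S_\theta|$ is at least $T/(2k^3)$. We may therefore fix a spread $\theta$ for which $S=S_\theta$ has size at least $T/(4k^3)$.

Call a point \emph{low} if its height is the residue of an integer of absolute value at most $3U$. On $L(m,b)$ we have $t+mb=my$. Thus, for $m\in S$,
\begin{equation}
\label{low}
\|\theta(t+mb)\|\le\gamma\quad\text{for every low point $(y,t)$ of $L(m,b)$.}
\end{equation}
We say that a point $(y,t)$ is \emph{near} $L(m,b)$ if $\|\theta(t+mb)\|\le2\gamma$.

\smallskip
\emph{Step 2: the symbols to be deleted.}
Since $U\ge10h$, the pigeonhole principle gives a set $H\subseteq[U]$ of size $h$ with $\|\theta(c-c')\|\le1/10$ for all $c,c'\in H$. We claim that, for $L=L(m,b)$ with $m\in S$,
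\begin{equation}
\label{disjoint}
\|\theta mb\|\ge1/8\quad\text{implies}\quad \pi_L(H)\cap H=\emptyset.
\end{equation}
Indeed, suppose $(y,t)\in L$ and $\Lambda(y,t)=(c,c')\in H^2$. By (\ref{Lambda}), $t=\pm(c-c')$ and $y$ is one of $c$, $c'$, $2c'-c$, $3c'-2c$. So the point is low, and (\ref{low}) gives $\|\theta mb\|\le1/10+\gamma<1/8$.

\smallskip
\emph{Step 3: the lines.}
A pair $(x,z)\in[U]^2$ is \emph{usable} for $(L,c)$ if it is suitable and none of its four new points is near $L$. Call $L=L(m,b)$ \emph{good} if $m\in S$, $\|\theta mb\|\ge1/8$, and for every $c\in H$ there are at least $2\delta U^2$ usable pairs. Fix $m\in S$. We show that $L(m,b)$ is good for at least $q/2$ values of $b$, by discarding three sets of values.

First, discard the at most $q/4+1$ values with $\|\theta mb\|<1/8$.

Second, discard those $b$ for which some $c\in H$ has fewer than $4\delta U^2$ suitable pairs. By Lemma~\ref{suitable}, their number is $O(qhU^{-1}\log U)$, with an implied constant independent of $A$. Since $\log U\le\log A+2D$, we have $hU^{-1}\log U\le(2+\log A)/A$. So, with $A$ large, at most $q/10$ values are discarded.

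Third, discard those $b$ for which more than $\delta U^2$ pairs in $[U]^2$ have $N_2$ or $N_3$ near $L(m,b)$. These two points do not depend on $c$. For a fixed pair $(x,z)$, the values of $t+mb$ at $N_2$ and $N_3$ are affine functions of $b$, with leading coefficients
$$\frac{m(1+2m)}{2(1+m)}\qquad\text{and}\qquad\frac m2.$$
Both are nonzero. So each pair has $N_2$ or $N_3$ near $L(m,b)$ for at most $2(4\gamma q+1)\le10\gamma q$ values of $b$. By double counting, at most $10\gamma q/\delta\le q/10$ values are discarded.

At least $q/2$ values of $b$ remain. Take one of them, and let $c\in H$. Since $\theta$ is spread, $N_0=(z,v-z)$ is near $L$ for at most $\delta U/2$ values of $z$, and $N_1=(x,u-x)$ is near $L$ for at most $\delta U/2$ values of $x$. This leaves at least $(4\delta-\delta-\delta)U^2$ usable pairs, so $L$ is good.

Divide $\mathbb{R}/\mathbb{Z}$ into $1/\gamma$ arcs of length $\gamma$. One of them contains $\theta mb/q$ for a set $\sL_0$ of good lines with
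\begin{equation}
\label{size}
|\sL_0|\ge\frac{\gamma|S|q}{2}\ge\frac{\gamma^2q^2}{48k^3U}.
\end{equation}
By (\ref{low}), a low point on any line of $\sL_0$ is near every line of $\sL_0$. The new points of a pair in $[U]^2$ are all low. So if $L\in\sL_0$ and a pair is usable for $(L,c)$, then none of its new points lies on a line of $\sL_0$.

\smallskip
\emph{Step 4: the triples.}
Draw $hD$ pairs $(x,z)$ from $[U]^2$, independently and uniformly, and allot $D$ consecutive draws to each $c\in H$. A draw is \emph{fresh} if each of its values $x$, $z$, $3z-2x\in\F_q$ differs from the corresponding value of every earlier draw. Let $\sT$ consist of the triples $(c,x,z)$ for which $(x,z)$ is a fresh draw allotted to $c$. Then $\sT$ is separated.

Fix $L\in\sL_0$. We go through the draws in order, keeping a set of \emph{reserved} points of $L$. Initially these are the points whose cells have a row or a column in $H$; by (\ref{disjoint}) there are exactly $2h$ of them. For each $c$, we select the first of its draws which is fresh, is usable for $(L,c)$, and has none of $B,C,P$ reserved. We then reserve these three points, which are distinct because their classes differ.

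At most $5h$ points are ever reserved. The point $B$ determines $z$, the point $C$ determines $x$, and $P$ determines $z$ once $x$ is given. So at most $15hU$ pairs involve a reserved point. At most $3hDU$ pairs fail to be fresh. Thus, as long as no draw has been selected for $c$, its next draw is selected with probability at least
$$2\delta-\frac{15h+3hD}{U}\ge2\delta-\frac{18}{A}\ge\delta,$$
whatever the earlier draws were. The probability that some $c\in H$ has no selected draw is at most $h(1-\delta)^D\le1/2$.

It follows that, for some outcome of the draws, the selection succeeds on a set $\sL$ containing at least half of the lines of $\sL_0$. Condition (i) of Theorem~\ref{construction} holds by the rule for reserving points, and condition (ii) holds by the last observation in Step 3. From (\ref{size}) we conclude that
$$M(n,n-1)\ge|\sL|\ge\frac{\gamma^2q^2}{96k^3U}\gg\frac{n^2}{h\log 2h},$$
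as required.
\end{proof}

To pass to general lengths, we quote two results on primes. The first is the quantitative bound established at the end of \cite{BHP}, and the second is the main theorem of \cite{Jia}.

\begin{lemma}[Baker, Harman and Pintz; Jia]
\label{primes}
The interval $[n,n+n^\kappa]$ contains $\gg n^\kappa/\log n$ primes in each of the following cases:
\begin{enumerate}
\item[(a)] for all sufficiently large $n$, when $\kappa=0.525$;
\item[(b)] for almost all $n$, when $\kappa=1/20+\epsilon$ and $\epsilon>0$ is fixed and sufficiently small.
\end{enumerate}
\end{lemma}

These results say nothing about residue classes. However, the freedom to vary $k$ in Theorem~\ref{near-prime} lets us use them unchanged.

\begin{thm}
\label{transfer}
Fix $0<\kappa<1$ and $\eta>0$. If $n$ is sufficiently large and $[n,n+n^\kappa]$ contains at least $\eta n^\kappa/\log n$ primes, then $M(n,n-1)\gg n^{2-\kappa}/\log n$. The implied constant depends only on $\kappa$ and $\eta$.
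\end{thm}

\begin{proof}
Let $W$ be the product of the primes $k$ with $5\le k\le K$, for a constant $K$ to be chosen. A prime $q>K$ with $\gcd(q-1,W)=1$ lies in one of $\prod_k(k-2)$ reduced residue classes modulo $W$, the product being over the same primes $k$. By the Brun--Titchmarsh inequality \cite[Chapter 3]{MV}, for large $n$ each such class contains at most $3n^\kappa/(\varphi(W)\kappa\log n)$ primes of the interval. In total, these classes contain at most
$$\frac{3n^\kappa}{\kappa\log n}\prod_k\frac{k-2}{k-1}$$
of them. The product tends to zero as $K$ grows, so we can choose $K=K(\kappa,\eta)$ to make this at most $\eta n^\kappa/(2\log n)$. For large $n$, there is then a prime $q$ with $n<q\le n+n^\kappa$ and $q\equiv1\pmod k$ for some prime $5\le k\le K$. Since $q$ and $k$ are odd, $q\equiv1\pmod{2k}$. Apply Theorem~\ref{near-prime} with $h=q-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
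Parts (a) and (b) follow from Lemma~\ref{primes} and Theorem~\ref{transfer}.

For (c), let $X$ be large and $J=\lfloor\log X\rfloor$. For $X/2<n\le X$, let $R(n)$ count the primes $q\equiv1\pmod 8$ with $n<q\le n+J$. By the prime number theorem for progressions, $\sum R(n)$ has order $X$. For $1\le j\le J$, the upper bound sieve \cite[Chapter 3]{MV} shows that there are $O(jX/(\varphi(j)\log^2X))$ primes $q\le2X$ with $q+j$ prime. Since $\sum_{j\le J}j/\varphi(j)\ll J$, we get
$$\sum R(n)^2\ll X+\frac{J^2X}{\log^2X}\ll X.$$
By the Cauchy--Schwarz inequality, $R(n)>0$ for $\gg X$ values of $n$. For each of them, Theorem~\ref{near-prime} applies with $k=4$ and $h\le J\ll\log n$.
\end{proof}

%---------------------------------------------------
\section{Discussion}

Any improvement to Lemma~\ref{primes} carries over to permutation codes through Theorem~\ref{transfer}. For example, a preprint of Li \cite[Theorem 1.1]{Li} replaces $1/20$ by $2/43$, which gives $M(n,n-1)\ge n^{1.953}$ for almost all $n$. Under the Riemann hypothesis, Selberg \cite{Selberg} showed that every $\kappa>0$ works for almost all $n$. The exponent in Theorem~\ref{main}(a) then becomes $2-\epsilon$. It is conjectured that every $\kappa>0$ works for all large $n$, and this would give $M(n,n-1)=n^{2-o(1)}$ with no exceptions.

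We have not proved this last statement unconditionally, and shortening a plane in our manner cannot avoid the dependence on $h$. The codes of Theorem~\ref{construction} satisfy the hypothesis of the next result, by way of the map $\Lambda^{-1}\circ\omega$. So, for $h\le n$, Theorem~\ref{near-prime} is best possible among such codes up to a factor $O(\log 2h)$. The proof is the standard variance count for lines.

\begin{prop}
Let $\Gamma$ be a PC$(n,n-1)$, and let $q=n+h$ with $h\ge1$. Suppose some map from the cells used by $\Gamma$ to the points of a projective plane of order $q$ sends each word injectively into a line, with different lines for different words. Then $|\Gamma|\le3q^2/h$.
\end{prop}

\begin{proof}
Let $V=q^2+q+1$, and let $Q$ be a set of exactly $n^2$ points containing the image of the map. On average, a line meets $Q$ in $\mu=n^2(q+1)/V<n^2/q$ points. Counting pairs of points of $Q$ gives
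$$\sum_L(|L\cap Q|-\mu)^2=\frac{qn^2(V-n^2)}{V}\le3hn^2,$$
since $V-n^2\le3qh$. Each line assigned to a word has $|L\cap Q|-\mu\ge n-n^2/q=nh/q$. The bound follows.
\end{proof}

It would be interesting to remove the factor $\log 2h$, which arises only because each symbol of $H$ receives its own $D$ draws. One might also hope for a constant in Theorem~\ref{near-prime} which is uniform over all primes. Our argument gives nothing useful when $(q-1)/2$ is prime, since there is then no small choice of $k$.

Finally, our constants are very small, and the construction is not competitive with the tables in \cite{BMI} for short lengths. Nor does it directly produce MOLS, since our codes need not split into sets of $n$ words at mutual distance $n$.

\end{document}
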